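\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\col}{col}

\begin{document}
\title[M\"obius disjointness with a rate]{M\"obius disjointness with a rate for skew products\\ on a circle and the Heisenberg nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau and Ma proved Sarnak's conjecture for skew products on a circle and the Heisenberg nilmanifold, assuming a smoothness condition and a zero mean condition. We remove the zero mean condition and bound the M\"obius averages by $(\log N)^{-1+o(1)}$, uniformly in the rotation number and the starting point. When the same smoothness exponents are taken in the H\"older sense, we obtain the bound $\exp(-(\log N)^{\sigma})$. This bound also holds for sufficiently smooth skew products with any nilmanifold as fibre.
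\end{abstract}
\maketitle

\section{Introduction}

A flow is a continuous map $T$ of a compact metric space $X$ to itself. Sarnak \cite{Sar} conjectured that every flow of zero entropy satisfies
\[
\frac1N\sum_{n\le N}\mu(n)F(T^nx)\to0\qquad\text{for all } F\in C(X),\ x\in X.
\]
Skew products over rotations are a basic test, because their Birkhoff averages may diverge. For the map $(x,y)\mapsto(x+\alpha,y+h(x))$ on $\T^2$, with $\alpha$ arbitrary, the first result is due to Liu and Sarnak \cite{LS}. The requirement on $h$ was lowered in \cite{Wang,HWY,KLR}, and then to $C^{1+\varepsilon}$ by de Faveri \cite{Fav}. These theorems are qualitative. Rates are known for special $\alpha$; see \cite{LS2,HLM}.

Let $G$ be the group of real upper unitriangular $3\times3$ matrices, and $\Gamma$ its subgroup of integer matrices. Huang, Liu and Wang \cite{HLW} introduced the flow on $\T\times\Gamma\backslash G$ given by
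\begin{equation}\label{S}
S_\alpha(t,\Gamma x)=(t+\alpha,\Gamma x\,g(t)),\qquad
g(t)=\begin{pmatrix}1&\varphi(t)&\psi(t)\\0&1&\eta(t)\\0&0&1\end{pmatrix},
\end{equation}
where $\varphi,\eta,\psi:\T\to\R$ are continuous. For $\varepsilon>0$, consider the following conditions.
\begin{itemize}
\item[(F)] $\widehat\varphi(j),\widehat\eta(j)\ll(1+|j|)^{-2-\varepsilon}$ and $\widehat\psi(j)\ll(1+|j|)^{-1-\varepsilon}$.
\item[(H)] $\varphi''$, $\eta''$ and $\psi'$ exist and are H\"older continuous of exponent $\varepsilon$.
\item[(Z)] $\varphi$ and $\eta$ have mean zero.
\end{itemize}
Note that (H) implies (F). The conjecture was proved in \cite{HLW} for $C^\infty$ functions satisfying (Z) and $\varphi=\eta$. He and Wang \cite{HW} lowered the smoothness, and Ma and Wu \cite{MW} allowed $\eta$ to be a multiple of $\varphi$. Lau and Ma \cite[Theorem 1.2]{LM} proved it under (F) and (Z) alone; their smoothness classes are defined by Fourier decay. Their proof goes through rigidity. It needs (Z) and gives no rate.

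We remove (Z) and obtain rates that do not depend on $\alpha$. Below, $F$ is a function on $\T\times\Gamma\backslash G$ whose supremum norm and Lipschitz constant are at most $1$.

\begin{theorem}\label{thmA}
Assume {\rm(F)}. There is $C=C(\varepsilon)$ such that, for $N\ge16$,
\[
\sum_{n\le N}\mu(n)F(S_\alpha^n\mathbf x)\ll N\frac{(\log\log N)^C}{\log N},
\]
uniformly in $F$, $\alpha\in\R$ and $\mathbf x\in\T\times\Gamma\backslash G$.
\end{theorem}

Lipschitz functions are dense, so Sarnak's conjecture for $S_\alpha$ follows from (F) alone. Under (H) we save more than every power of $\log N$.

\begin{theorem}\label{thmB}
Assume {\rm(H)}. There is $\sigma=\sigma(\varepsilon)>0$ such that, uniformly in $F,\alpha,\mathbf x$,
\begin{equation}\label{main}
\sum_{n\le N}\mu(n)F(S_\alpha^n\mathbf x)\ll N\exp\big(-(\log N)^\sigma\big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thmC}
Let $G$ be any connected, simply connected, $s$-step nilpotent Lie group, and $\Gamma$ a lattice in it. Let $g:\T\to G$ lie in the H\"older class $C^r$, where $r>3s/2$. Then the skew product defined by the first formula in \eqref{S} satisfies \eqref{main} for some $\sigma>0$, uniformly in $F,\alpha,\mathbf x$.
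\end{theorem}

\begin{remark}
The proofs use the recent theorem that Dirichlet $L$-functions have no zeros in $\Re s>7/8$ \cite{OAI}. It enters only in Lemma \ref{base}. We do not obtain a power saving in \eqref{main}, since that lemma also uses a quasipolynomial inverse theorem. Nor do we prove \eqref{main} under (F).
\end{remark}

In place of rigidity, we show that an orbit is locally a nilsequence along certain progressions and Bohr sets. Taylor expansion along a convergent denominator was used on $\T^2$ in \cite{KLR2}. We then convert the Bohr sets into intervals, by combining the bilinear structure of $\mu$ with the concatenation theorem of Kravitz, Kuca and Leng \cite{KKL}. Concatenation goes back to Tao and Ziegler \cite{TZ}, and Green and Sawhney \cite{GS} applied it to bilinear sums. Finally, we bound the Gowers norms of $\mu$, and of its constituents, on almost all intervals of length $N^{1/3+\kappa}$. For $\mu$, the qualitative statement is due to Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}. Our bound comes from repeatedly passing to progressions along a hyperbola, a device suggested by the type $I_2$ estimate of \cite{MSTT}.

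\medskip\noindent\textbf{Notation.}
We take $N$ large and put $\cL=\log N$. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance to $\Z$, and $[R]=[-R,R]\cap\Z$. In sums and averages, $m\asymp M$ means $M<m\le CM$ for a constant $C\ge2$. A quantity is \emph{negligible} if it is $O(\exp(-\cL^\sigma))$ for a fixed $\sigma>0$. For nonnegative $X,Y\ll\cL^{O(1)}$, we write
\[
X\preceq Y\quad\text{if}\quad X\ll\cL^C(Y+N^{-1})^{1/C}\text{ for a constant }C.
\]
A function is \emph{tame of length $L$} if it is supported on $[1,O(L)]$, with $L\ll N$, and is bounded by a fixed power of the divisor function.

\medskip\noindent\textbf{Organization.}
Sections 2 and 3 collect tools. Section 4 describes the orbits, and Section 5 proves the uniformity estimates. The theorems are proved in Sections 6 and 7. One lemma is postponed to Section 8.

\section{Box norms and concatenation}

\subsection{Box norms}
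Let $f$ be tame of length $L$, or $1$-bounded and supported on an interval of length $O(L)$. For $d\ge2$ and nonempty finite multisets $P_1,\dots,P_d\subset[O(L)]$, put
\begin{equation}\label{box}
\|f\|_{P_1,\dots,P_d}^{2^d}=\frac1L\sum_n\E_{h_i^0,h_i^1\in P_i}\prod_{\omega\in\{0,1\}^d}\mathcal C^{|\omega|}f(n+h_1^{\omega_1}+\dots+h_d^{\omega_d}),
\end{equation}
where $\mathcal C$ is complex conjugation. We write $P^d$ for $d$ copies of $P$, and $\widehat P(\xi)=\E_{h\in P}e(h\xi)$. Let $\col(P)=\int_\T|\widehat P|^2$ be the probability that two random elements of $P$ coincide. We use the following standard facts.

\begin{itemize}
\item[(B1)] Formula \eqref{box} defines a seminorm, bounded by the normalized $\ell^{2^d}$ norm. The term of each $n$ is nonnegative. So restricting $f$ to an interval increases \eqref{box} by at most the terms with $n$ near an endpoint.
\item[(B2)] If $P_1\subset q[R]$, we may replace $P_1$ by $q[2R]$ at the cost of a factor $O(R\col(P_1))$ in \eqref{box}. Indeed, \eqref{box} is the mean of a nonnegative function of $h_1^1-h_1^0$.
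\item[(B3)] By Parseval, \eqref{box} is the integral of $|\widehat P_1|^2$ against a positive measure of mass $O(\cL^{O(1)})$ which does not depend on $P_1$. Also, for $1\le R'\le R$,
\begin{equation}\label{shrink}
\min(1,(R\|\xi\|)^{-2})\ll|\widehat{[R']}(\xi)|^2+(R'/R)^2 .
\end{equation}
Hence $\|f\|_{(q[R])^d}\preceq\|f\|_{(q[R'])^d}$ if $R'\ll RN^{-\kappa}$ with $\kappa>0$ fixed.
\item[(B4)] Cutting off a tame function at height $Z$ changes it by $O(\cL^{O_B(1)}Z^{-B})$ in any fixed normalized $\ell^p$ norm, for every $B$. So, in proving the inequalities $\preceq$ below, we may assume that tame functions are $1$-bounded.
\end{itemize}

\subsection{Concatenation}
We quote \cite[Corollary 2.1]{KKL}. Let $\ell$ be a power of $2$, let $f$ be $1$-bounded, and let $P_{j,m}\subset[O(L)]$ be symmetric multisets, with $j\le d$ and $m$ in a finite set. If $\E_m\|f\|_{P_{1,m},\dots,P_{d,m}}\ge\delta$, then
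\[
\E_{m_1,\dots,m_t}\|f\|_{Q_1,\dots,Q_{d'}}\gg\delta^{O(1)}.
\]
Here $t$ and $d'$ depend only on $d$ and $\ell$. Each $Q_i$ is a sum $P_{j,m_{i_1}}+\dots+P_{j,m_{i_\ell}}$ with $i_1,\dots,i_\ell$ distinct.

\begin{lemma}\label{concat}
Let $P_{j,m}\subset q[R]$ be symmetric multisets, where $qR\ll L$. Suppose that, for each $j$,
\[
\E_{m_1,\dots,m_\ell}\col(P_{j,m_1}+\dots+P_{j,m_\ell})=\int_\T\big(\E_m|\widehat P_{j,m}|^2\big)^\ell\ll\cL^{O(1)}/R .
\]
Then $\E_m\|f\|_{P_{1,m},\dots,P_{d,m}}\preceq\|f\|_{(q[R'])^{d'}}$ whenever $1\le R'\ll RN^{-\kappa}$.
\end{lemma}

\begin{proof}
Apply the quoted result. By Markov's inequality, we may discard the tuples for which some $\col(Q_i)$ exceeds $(\cL/\delta)^{C}/R$, with $C$ large. Then use (B2) and (B3).
\end{proof}

\subsection{Dual functions along quadratic maps}
The next lemma is an instance of Bergelson's PET induction \cite{Ber}.

\begin{lemma}\label{pet}
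Let $W\ge1$, and let $a(k)=\E_{h,h'\in[W]^d}\prod_{\omega\ne0}f_\omega(k+q\,\omega\cdot(h'-h))$ with $|f_\omega|\le1$. There is $d'=d'(d)$ with the following property. Let $P\subset\Z^2$ be finite, and let $z$ be $1$-bounded on $\Z^2$. Let $p$ be an integer polynomial of degree at most $2$ which is $O(W)$ on sums of $d'$ elements of $P$. Then, with $w=w_1+\dots+w_{d'}$,
\[
\big|\E_{w_i\in P}\,z(w)a(k+qp(w))\big|^{2^{d'}}\ll\E_{w_i^0,w_i^1\in P}\prod_{\omega}\mathcal C^{|\omega|}z\Big(\sum_iw_i^{\omega_i}\Big).
\]
\end{lemma}

\begin{proof}
Let $F_j(h)$ be the product of the $f_\omega(k+q\,\omega\cdot h)$ over those $\omega$ whose first nonzero coordinate is the $j$th. Adding $qp(w)$ to $k$ adds $p(w)$ to the $j$th argument of $F_j$. So the average on the left has the form
\[
W^{-d}\sum_{h\in\Z^d}\E\,z(w)\prod_{j=0}^dF_j(h+\mathbf p_j(w)),
\]
where $F_0$ is the weight of $h$ and the $\mathbf p_j$ are vector polynomials of degree at most $2$. We may take each $F_j$ to be $1$-bounded and supported on $O(W^d)$ points.

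Group the polynomials into classes by their quadratic parts, and choose a member $\mathbf p$ of a class. Translate $h$ so that $\mathbf p=0$. Remove the corresponding factor by Cauchy--Schwarz, doubling one variable $w_i$, and fix the two copies of $w_i$. We get an expression of the same form, with $z$ replaced by a multiplicative difference.

The other members of the chosen class are now affine. Their two copies differ by a constant, so the two factors merge. Thus this class shrinks, the other classes at most double, and no class is created. Exhausting the classes in turn, we reach a single factor after a number of steps bounded in terms of $d$. Its normalized sum over $h$ is $O(1)$ and is independent of $w$. Cauchy--Schwarz in the remaining variables finishes the proof.
\end{proof}

\section{Some preparation}

\subsection{Nilsequences}
A function of $d$ variables is \emph{split} if it equals $\sum_jc_j\prod_{i=1}^db_{j,i}$, where $\sum|c_j|\ll1$, $|b_{j,i}|\le1$, and $b_{j,i}$ is independent of the $i$th variable. A map into a simply connected nilpotent Lie group is \emph{polynomial of degree $r$} if its Mal'cev coordinates are polynomials of degree at most $r$. The following is the usual parallelepiped constraint; compare \cite[Section 11 and Appendix E]{GT1}.

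\begin{lemma}\label{cube}
Let $\Lambda\backslash\cG$ be a nilmanifold and $r\ge1$. There are $d$ and $r'$ such that $F(\Lambda T(\mathbf b_1+\dots+\mathbf b_d))$ is split whenever $\|F\|_{C^{r'}}\le1$ and $T:\Z^l\to\cG$ is polynomial of degree $r$. The coefficients $c_j$ depend only on $F$.
\end{lemma}

\begin{proof}
Let $\cG_i$, for $i\ge1$, be the term of index $\lceil i/r\rceil$ in the lower central series. Choose $d$ with $\cG_d$ trivial. The map $T$ is polynomial for this filtration, so $(T(\sum\omega_i\mathbf b_i))_\omega$ lies in its Host--Kra group of $d$-cubes. In that group the vertex $\omega=(1,\dots,1)$ is a fixed word in the other vertices. Therefore, forgetting this vertex is an injective immersion of the compact nilmanifold of cubes into $(\Lambda\backslash\cG)^{2^d-1}$.

It follows that the value of $F$ at this vertex is the restriction of a function of the other vertices, of $C^{r'}$ norm $O(1)$. Expand this function in products of Laplace eigenfunctions. The expansion converges absolutely if $r'$ is large, and each of the other vertices omits some $\mathbf b_i$.
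\end{proof}

We say that a sequence $a$ \emph{splits along $P_1,\dots,P_d$ at $k$, with error $\gamma$}, if $a(k+h_1+\dots+h_d)$ is within $O(\gamma)$ of a split function on $\prod P_i$. Suppose this holds for all $k$. Let $y$ be tame of length $L$, and let $P_i'\subset[O(L)]$ satisfy $mP_i'\subset P_i$. Shifting $n$ by elements of the $P_i'$ and applying Cauchy--Schwarz $d$ times gives
\begin{equation}\label{control}
\frac1L\Big|\sum_ny(n)a(mn)\Big|\ll\|y\|_{P_1',\dots,P_d'}+\gamma\cL^{O(1)}.
\end{equation}
If $y$ and $a$ are bounded, we can allow $Z$ exceptional values of $k$ at the cost of $O(Z/L)$.

\subsection{Iterates of the cocycle}\label{iter}
Let $g^{(n)}(t)=g(t)g(t+\alpha)\cdots g(t+(n-1)\alpha)$ and $g^{(-n)}(t)=g^{(n)}(t-n\alpha)^{-1}$. We call the $(1,2)$ and $(2,3)$ entries of a matrix \emph{horizontal}, and the $(1,3)$ entry its \emph{corner}. A product of matrices with entries $\varphi_j,\eta_j,\psi_j$ has entries
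\begin{equation}\label{prod}
\sum_j\varphi_j,\qquad\sum_j\eta_j,\qquad\sum_j\psi_j+\sum_{i<j}\varphi_i\eta_j .
\end{equation}
For $V\ge1$ and $\gamma\ll1$, write $A\approx_{V,\gamma}A'$ if $A^{-1}A'$ has horizontal entries $O(\gamma/V)$ and corner $O(\gamma)$. Then $\Gamma xA$ and $\Gamma xA'$ are at distance $O(\gamma)$, for every $x$. From \eqref{prod} we read off two rules.
\begin{itemize}
\item[(A1)] If $A\approx_{V,\gamma}A'$ and $B\approx_{V',\gamma}B'$ with $V'\le V$, and $B$ has horizontal entries $O(V)$, then $AB\approx_{V',\gamma}A'B'$.
\item[(A2)] Take two sequences of $O(V)$ bounded matrices. Suppose that all partial sums of their differences are $O(\gamma/V)$ in the horizontal entries and $O(\gamma)$ in the corner. Then the two products are related by $\approx_{V,\gamma}$, and so are their inverses.
\end{itemize}

Fix $t$, an integer $v$, and a real $\delta\equiv v\alpha\pmod 1$. In each factor of $g^{(v)}(t+\tau)$, replace $\varphi,\eta,\psi$ by Taylor polynomials in $\tau$ of fixed degrees. Call the result $T_v(\tau)$, and put
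\[
T(b,\tau)=T_v(\tau)T_v(\tau+\delta)\cdots T_v(\tau+(b-1)\delta).
\]
By \eqref{prod}, both maps are polynomial of bounded degree. The relation $T(b+1,\tau)=T(b,\tau)T_v(\tau+b\delta)$ is a polynomial identity, so it persists for $b<0$. Thus $T(b,\tau)$ arises from $g^{(bv)}(t+\tau)$ by using, in each factor, a Taylor expansion at distance at most $|\tau|+|b\delta|$. Under (H), rule (A2) gives
\begin{equation}\label{taylor}
g^{(bv)}(t+\tau)\approx_{V,\gamma}T(b,\tau),\qquad\gamma=V^2\rho^{2+\varepsilon}+V\rho^{1+\varepsilon},
\end{equation}
for $bv\ll V$ and $|\tau|+|b\delta|\ll\rho\le1$, provided $\gamma\ll1$. The horizontal entries differ by $O(V\rho^{2+\varepsilon})$ even if $\gamma$ is large. When $b=1$, no condition on $\delta$ is needed.

\subsection{Convergents and Bohr sets}
Let $\nu/q$ be a convergent of an irrational $\alpha$, and let $q'$ be the next denominator. Then $|q\alpha-\nu|<1/q'$, and $\|j\alpha\|>1/(2q)$ for $0<|j|<q$. Hence, summing over any $q$ consecutive $j$, we have for $h\ge1$
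\begin{equation}\label{cf}
\sum_j\min(h,\|j\alpha\|^{-1})\ll h+q\log2h,\qquad\sum_j\min(h,\|j\alpha\|^{-1})^2\ll h^2+qh .
\end{equation}

\begin{lemma}\label{bohr}
Let $q\le N$, $(b,q)=1$, $1/q\le\rho\le1$ and $M,R\ge1$. Put $B_m=\{v\in[R]:\|mvb/q\|\le\rho\}$ and $M_0=\min(M,q)$. Then $|B_m|\gg\rho R$, and
\[
\E_{m\asymp M}|\widehat B_m(\xi)|^2\ll\min\big(1,(R\|\xi\|)^{-2}\big)+\Delta\cL^2\Big(\frac1{M_0}+\frac1{\rho q}\Big)\Big(1+\frac qR\Big)
\]
with $\Delta=q^{o(1)}$. If $M\le q$ and the average is over primes, we may take $\Delta=\cL^2$.
\end{lemma}

\begin{proof}
The first claim follows from the pigeonhole principle. Put $D(\xi)=\min(1,(R\|\xi\|)^{-1})$. Fourier expansion modulo $q$ gives
\[
|\widehat B_m(\xi)|\ll D(\xi)+\sum_{0<|j|\le q}\min\big(1,(\rho|j|)^{-1}\big)D(\xi+jmb/q).
\]
Since $|\widehat B_m|\le1$, it suffices to bound the mean of the last sum. If $M>q$, reduce $m$ to $[1,q]$. Each integer has at most $q^{o(1)}$ representations as $jm$. In the prime case it has $O(\cL)$, and the primes have density $\gg1/\cL$. The sum of $D(\xi+nb/q)$ over $q$ consecutive $n$ is $O(\cL(1+q/R))$. So a dyadic range $|j|\asymp J$ contributes
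\[
\ll\min\Big(1,\frac1{\rho J}\Big)\frac\Delta{M_0}\Big(1+\frac{JM_0}q\Big)\cL\Big(1+\frac qR\Big).
\]
Summing over $J$ proves the lemma.
\end{proof}

\section{Local structure of an orbit}

Our bounds are uniform, so by continuity we may take $\alpha$ irrational. We may assume $\varepsilon\le1/10$, and we put $c=\varepsilon/100$. Choose the convergent $\nu/q$ with $q\le N^{1-c}<q'$, and let $\delta=q\alpha-\nu$. Put $\theta=1/3$ for Theorem \ref{thmA} and $\theta=1/2$ for Theorem \ref{thmB}. Define
\[
W=(N/q)^\theta N^{c/4},\qquad H=qW,\qquad B(b,\rho)=\{h\in[H]:\|hb/q\|\le\rho\}.
\]
Then $W\ge N^{c/4}$ and $N^{1/3+c/4}\le H\le N^{1-c/4}$.

For now, assume that $\|F\|_{C^{r'}}\le1$ for a sufficiently large $r'=r'(\varepsilon)$. Let $\varpi:\Z\to[0,1]$ be supported on $[1,N]$, have slope $O(N^{c/8-1})$, and equal $1$ at all but $O(N^{1-c/8})$ points of $[1,N]$. Write
\[
S_\alpha^k\mathbf x=(t_k,\Gamma x_k),\qquad a(k)=\varpi(k)F(t_k,\Gamma x_k).
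\]

\begin{proposition}\label{struct}
There are $d$ and $\kappa_0>0$, depending only on $\varepsilon$, such that the following statements hold.
\begin{itemize}
\item[(a)] Assume {\rm(F)} and $\theta=1/3$. At all but $O(N^{1-c})$ points $k$, the sequence $a$ splits along $(q[W])^d$ with error $N^{-\kappa_0}$, and along $B(\nu,q^{2c-1})^d$ with error $q^{-\kappa_0}$.
\item[(b)] Assume {\rm(H)} and $\theta=1/2$. At every $k$, it splits along $(q[W])^d$ with error $N^{-\kappa_0}$. It also splits along the list of $2d$ sets $B(1,q^{-2/3})^d,B(\nu,q^{-2/3})^d$ with error $q^{-\kappa_0}$.
\item[(c)] Assume {\rm(H)}. For each $m\le N^{1/2+\kappa_0}$ there is an integer $r\ge1$, with $mrN^{\kappa_0}\ll N^{1-c/4}$, such that $a$ splits along $(mr[N^{\kappa_0}])^d$ at every $k$, with error $N^{-\kappa_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
For $h\ll N^{1-c/4}$ we have
\[
a(k+h)=\varpi(k)F\big(t_k+h\alpha,\Gamma x_kg^{(h)}(t_k)\big)+O(N^{-c/8}).
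\]
We will approximate $g^{(h)}(t_k)$ by polynomial maps and apply Lemma \ref{cube} to $\T\times\Gamma\backslash G$.

Let $\rho=q^{2c-1}$ in (a) and $\rho=q^{-2/3}$ in (b). In both cases $W|\delta|\le\rho$. An element of $B(\nu,\rho)$ has the form $bq+v$, with $b\ll W$, $0\le v<q$ and $\|v\alpha\|\le2\rho$. Take a basis $(v_1,\delta_1),(v_2,\delta_2)$ of the lattice $\{(v,v\alpha-j):v,j\in\Z\}$ which is reduced after the coordinates are divided by $q$ and $\rho$. Then $v=b_1v_1+b_2v_2$, with $b_iv_i\ll q$ and $b_i\delta_i\ll\rho$. Fix such coordinates $(b,b_1,b_2)$ for each element, and add the coordinates when adding elements. We have
\begin{equation}\label{three}
g^{(bq+v)}(t)=g^{(bq)}(t)\,g^{(b_1v_1)}(t+b\delta)\,g^{(b_2v_2)}(t+b\delta+b_1\delta_1).
\end{equation}

\emph{Proof of} (a). In the last two factors of \eqref{three}, truncate the Fourier series of $\varphi,\eta,\psi$ at $K=q^{1-3c}$. By \eqref{cf}, the partial sums of the tail of $\psi$ are $O(K^{-1-\varepsilon}q\log2q)=O(q^{-90c})$. Those of $\varphi$ and $\eta$ gain a further factor $1/K$. For the truncated functions, Taylor polynomials of degree $\lceil3/c\rceil$ have error $O((K\rho)^{3/c})=O(q^{-3})$. By (A2), both factors are $\approx_{q,q^{-c}}$ to polynomial maps in $(b,b_1,b_2)$.

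In the first factor, truncate at $K=q'/(WN^c)$. Then $K\ge N^{1/2}$, $H/K\le N^{5c/2}$ and $KW|\delta|\le N^{-c}$. The truncated functions are treated as before. For the tails, take coefficients $c_j\ll|j|^{-1-\varepsilon}$, and put
\[
\Sigma_J(k)=\max_I\Big|\sum_{J<|j|\le2J}c_je(jt_k)\sum_{n\in I}e(jn\alpha)\Big|,\qquad J=K,2K,4K,\dots,
\]
where $I$ runs over the subintervals of $[O(H)]$. If $J>q'$, then \eqref{cf} with $q'$ in place of $q$ gives $\Sigma_J(k)\ll J^{-\varepsilon}N^c\cL$.

Let $J\le q'$. The points $j\alpha$, $J<j\le2J$, are $1/(2q')$-separated. For a fixed $I$ of length $h$, the large sieve and \eqref{cf} bound the mean square over $k\in[O(N)]$ by
\[
\ll(1+q'/N)\,J^{-2-2\varepsilon}(1+J/q)\,hH .
\]
Each $I$ is a union of $O(\cL)$ dyadic intervals, and there are $O(H/h)$ dyadic intervals of length $h$. Also $1+q'/N\ll N^cq'/N$ and $1+J/q\ll N^{3c}J/q$. Therefore
\[
\E_k\Sigma_J(k)^2\ll\cL^2N^{4c}J^{-2\varepsilon}\frac{q'H^2}{NqK}=\cL^2N^{5c}J^{-2\varepsilon}\frac{qW^3}N\ll N^{6c}J^{-2\varepsilon}.
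\]
So $\sum_J\Sigma_J$ has mean $O(N^{-47c})$, and it is at most $N^{-4c}$ outside $O(N^{1-c})$ values of $k$.

Apply this with $c_j=\widehat\psi(j)$, $K\widehat\varphi(j)$ and $K\widehat\eta(j)$. By (A2), for the remaining $k$, the first factor is $\approx_{H,N^{-c}}$ to a polynomial map in $b$. This gives the first assertion of (a), and (A1) gives the second.

\emph{Proof of} (b). We have $HW|\delta|\le N^{3c/2}$ and $W|\delta|\le N^{-1/3}$. So \eqref{taylor} gives $g^{(bq)}(t)\approx_{H,N^{-c}}T^{(1)}(b)$ with $T^{(1)}$ polynomial. This proves the first assertion.

An element of $B(1,\rho)$ has the form $bq+n$ with $|n|\le q^{1/3}$. A sum of elements of our $2d$ sets is thus $h=bq+v+n$, and
\[
g^{(h)}(t)=g^{(bq)}(t)\,g^{(v)}(t+b\delta)\,g^{(n)}(t+b\delta+b_1\delta_1+b_2\delta_2).
\]
For fixed $n$, \eqref{taylor} shows that the last factor is $\approx_{q^{1/3},q^{-c}}$ to a polynomial map $T^{(3)}_n(b,b_1,b_2)$.

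We approximate the middle factor in two ways. For fixed $v$, it is $\approx_{H,N^{-c}}T_v(b\delta)$. Also, by the factorization in \eqref{three}, its horizontal entries agree with those of a polynomial map $T^{(2)}(b,b_1,b_2)$ up to $O(q\rho^{2+\varepsilon})=O(q^{-1/3-c})$. Let $\zeta_v(b)$ be the corner of $(T^{(2)})^{-1}T_v(b\delta)$. For fixed $b_1,b_2$, this is a polynomial in $b$ of bounded degree. The middle factor is then $\approx_{q^{1/3},q^{-c}}$ to $T^{(2)}$ times the central element with corner $\zeta_v(b)$.

Expand $F=\sum_lF_l$ in a Fourier series along the centre. By (A1), up to $O(q^{-c/8})$,
\[
a(k+h)=\varpi(k)\sum_le(l\zeta_v(b))\,F_l\big(t_k+h\alpha,\Gamma x_kT^{(1)}T^{(2)}T_n^{(3)}\big).
\]
Fix the variables in $B(\nu,\rho)$. Then the exponential is a polynomial phase in $b$, so it is a product of unimodular functions each omitting a variable in $B(1,\rho)$. Now fix instead the variables in $B(1,\rho)$. Then $n$ is fixed, and Lemma \ref{cube} splits the term $F_l$ in the other variables. The norms of the $F_l$ required by that lemma are summable if $r'$ is large. This proves (b).

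\emph{Proof of} (c). Put $X_1=N$. Given $X_i$, use Dirichlet's theorem to choose $1\le v_i\le X_i^{1-c}$ and $\delta_i\equiv v_i\alpha$ with $|\delta_i|\le X_i^{c-1}$. Put $X_{i+1}=v_i$. Stop when $X_{l+1}\le N^{c/4}$, so that $l\ll_c1$. Let
\[
W_i=(X_i/v_i)^{1/2}X_i^{c/4},\qquad V_i=W_iv_i,\qquad\rho_i=V_i^{3c-1}.
\]
Then $\max(X_{i+1},X_i^{1/2})\le V_i\le X_i^{1-c/4}$ and $W_i|\delta_i|\le\rho_i$. In particular, $V_i$ decreases and $\rho_i$ increases. Apply \eqref{taylor} and (A1) to
\[
g^{(\sum b_iv_i)}(t)=\prod_{i=1}^lg^{(b_iv_i)}\Big(t+\sum_{j<i}b_j\delta_j\Big),\qquad b_i\ll W_i .
\]
We find that this is polynomial in $(b_i)$ up to an error $O(V_l^{-c})=O(N^{-c^2/8})$.

The sums $\sum b_iv_i$ with $0\le b_i\le W_iN^{-\kappa_0}$ are distinct, because $\sum_{j>i}V_j<v_i$. Since $\prod W_i\ge N^{1/2+c/8}$, there are more than $m$ of them if $\kappa_0$ is small. So two are congruent modulo $m$, and we take $mr$ to be their positive difference.
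\end{proof}

\section{Uniformity of the M\"obius function}

\subsection{A decomposition}\label{dec}
Fix small constants $0<\beta'<\beta/2$, and put $U=N^{\beta'}$. Let
\[
E(n)=1_{n=1}-\sum_{j\mid n,\ j\le U}\mu(j).
\]
Then $E$ vanishes on $[1,U]$, and $\mu=\mu1_{[1,U]}+E*\mu$. Write $E_A$ and $\mu_A$ for the restrictions to $(A,2A]$, where $A\ge1/2$ is a power of $2$. A \emph{block} is a function
\[
f=E_{A_1}*\dots*E_{A_l}*\mu_D,\qquad A_1\ge\dots\ge A_l\ge U/2,
\]
with $D\le N^\beta$, $\max(A_1,D)\ge N^{\beta/3}$, and length $X=DA_1\cdots A_l\le N$.

On $[1,N]$, the function $\mu$ is a sum of $O(\cL^{O(1)})$ blocks of length at least $N^{1-\beta/3}$ and $O(\cL^{O(1)})$ tame functions of length $N^{1-\beta/3}$. To see this, iterate the identity $\mu=\mu1_{[1,U]}+\sum_AE_A*\mu$. Stop when the product of the $A$'s first reaches $N^{1-\beta}$, and then split the last $\mu$ dyadically. The terms ending in $\mu1_{[1,U]}$ are short. In any other term with $N^{1-\beta/3}\le X\le N$, we have $D\le N^\beta$, and the last $A$ chosen satisfies $AD\ge N^{2\beta/3}$.

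\begin{lemma}\label{typeI}
Let $r\ge1$, $K\ge U^{2^{d+2}}$ and $rK\ll AN^{-\kappa}$, where $A\ll N$ and $\kappa>0$ is fixed. Then $\|E_A\|_{(r[K])^d}$ is negligible.
\end{lemma}

\begin{proof}
For $n>1$ we have
\[
E(n)=-\sum_{j\le U}\lambda_j\prod_{p\mid j}\Big(1_{p\mid n}-\frac1p\Big),\qquad\lambda_j=\mu(j)\sum_{i\le U/j,\ (i,j)=1}\frac{\mu(i)}i .
\]
Always $\lambda_j\ll\cL$. For $j\le U^{1/2}$, the prime number theorem shows that $\lambda_j$ is bounded by the number of divisors of $j$ times a negligible quantity.

The boundary terms in \eqref{box} are negligible. Expand the other terms into a sum over squarefree tuples $(j_\omega)$. Replacing the averages by complete ones costs $O(\cL^{O(1)}U^{2^{d+1}}/K)$. Each complete average is a product over the primes dividing $\prod j_\omega$. The factor at $p$ vanishes if $p$ divides only one $j_\omega$. Otherwise it is $O(1/p)$, and it is $O(1/p^2)$ if $p\nmid r$, because any two vertices are then independent modulo $p$.

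Thus the tuples with all $j_\omega\le U^{1/2}$ contribute a negligible quantity times $\prod_{p\mid r}(1+O(1/p))\ll\cL^{O(1)}$. By Rankin's trick, the other tuples contribute
\[
\ll\cL^{O(1)}U^{-1/4}\prod_{p\mid r}\big(1+O(p^{-1/2})\big)\ll U^{-1/5}.\qedhere
\]
\end{proof}

\subsection{Removing a factor}
Part (b) below replaces the relative scale $1/J$ by almost $J^{-1/2}$.

\begin{lemma}\label{lines}
Let $x,y$ be tame and supported on $m\asymp M$ and $n\asymp L$, where $ML\ll N$. Let $J\ge N^\kappa$, with $\kappa>0$ fixed. The following hold with integers $d'$ depending only on $d$ and $\kappa$.
\begin{itemize}
\item[(a)] If $L\ge J$, then $\|x*y\|_{[ML/J]^d}\preceq\|y\|_{[L/J]^{d'}}$.
\item[(b)] Suppose that $q\ge1$, $\min(M,L)\ge qJ^{1/2}N^\kappa$ and $ML\ge q^2J^{3/2}N^\kappa$. Then
\[
\|x*y\|_{(q[ML/(qJ)])^d}\preceq\|y\|_{(q[R])^{d'}}\qquad\text{for }1\le R\le N^{-\kappa}L/(qJ^{1/2}).
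\]
\end{itemize}
\end{lemma}

\begin{proof}
Take $q=1$ in (a), and put $W_0=ML/(qJ)$. By \eqref{box} and (B4), it suffices to bound $(ML)^{-1}|\sum x(m)y(n)a^*(mn)|$, where $|x|,|y|\le1$ and $a^*$ is a dual function as in Lemma \ref{pet}, with parameter $W_0$. For (a), fix $m$, shift $n$ by elements $v$ of $[L/J]$, and apply that lemma with $p=mv$.

For (b), put $U_0=M/(qJ^{1/2})$ and $V_0=L/(qJ^{1/2})$, so that $qU_0V_0=W_0$. Partition the ranges of $m$ and $n$ into equal intervals $I$ and $I'$, of lengths about $qU_0$ and $qV_0$. Fix $n_0\in I'$. For any $m_0\in I$, let
\[
P=\{(u,v)\in\Z^2:|u|\le U_0,\ |un_0+vm_0|\le W_0\}.
\]
Here $v\ll V_0$, and the geometry of numbers gives $|P|\gg U_0W_0/M\ge N^\kappa$. Let $P_{m_0}$ be the multiset of values $qv$ with $(u,v)\in P$.

In the sum over $I\times I'$, shift $(m,n)$ by $q$ times a sum of boundedly many elements of $P$. For such a sum $(u,v)$, and for $(m,n)$ in a bounded enlargement of $I\times I'$, we have
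\[
(m+qu)(n+qv)=mn+q\,p(u,v),\qquad p(u,v)=un+vm+quv\ll W_0 .
\]
Apply Lemma \ref{pet} to the translates of $(x1_I)\otimes(y1_{I'})$, and sum over $(m,n)$. For fixed differences, the resulting sum factors into a sum over $m$ and a sum over $n$. Bound the first trivially, and apply Cauchy--Schwarz once more to the second. Averaging over $m_0\in I$ and over the boxes, we get
\[
\frac1{ML}\Big|\sum x(m)y(n)a^*(mn)\Big|\preceq\E_{I'}\E_{m_0\asymp M}\|y1_{I'}\|_{P_{m_0}^{d_1}},
\]
where $d_1=d_1(d)$ and the norms are normalized by $|I'|$.

We now check the hypothesis of Lemma \ref{concat}. Let $\pi$ be the law of $v$, where $m_0$ is random and $(u,v)$ is the difference of two random elements of $P$. Given $m_0$, each value of $(u,v)$ has probability at most $1/|P|$. So the part of $\pi$ with $u=0$ has mass $\ll(1+W_0/M)M/(U_0W_0)\ll N^{-\kappa}$. For fixed $v\ll V_0\le W_0$, the number of pairs $(m_0,u)$ with $u\ne0$ and $|un_0+vm_0|\le2W_0$ is
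\[
\ll\frac{W_0+|v|M}L\min\Big(M,\frac{W_0}{|v|}\Big)\ll\frac{W_0M}L .
\]
Hence the rest of $\pi$ is pointwise $O(M/(LU_0))=O(1/V_0)$. The mean collision probability of an $\ell$-fold sum is therefore $\pi^{*\ell}(0)\ll1/V_0+N^{-\kappa\ell}\ll1/V_0$, if $\ell\ge1/\kappa$.

Lemma \ref{concat} now gives the bound $\E_{I'}\|y1_{I'}\|_{(q[R])^{d'}}$. Since $qR\ll|I'|N^{-\kappa}$, this is $\preceq\|y\|_{(q[R])^{d'}}$ by the positivity in (B1).
\end{proof}

\subsection{Intervals of length $X^{1/3+\kappa}$}

\begin{proposition}\label{unif}
Let $0<\kappa<1/10$ and $\beta\le\kappa/10$, and let $\beta'$ be small in terms of $d,\kappa,\beta$. Suppose that $N^{1/2}\le X\le N$ and $X^{1/3}N^\kappa\le R\ll X$. If $f$ is a block of length $X$, or if $f=\mu1_{[1,X]}$, then $\|f\|_{[R]^d}$ is negligible.
\end{proposition}

\begin{proof}
The second case follows from the first: shrink $R$ by (B3), use \S\ref{dec} with $X$ in place of $N$, and remove the cutoff by (B1). So let $f$ be a block, and put $Z=(A_1\cdots A_l)^{1/3}$. By (B3), we may take $R=X/Z^{2-\kappa}$.

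We remove factors $E_A$ in stages. At each stage, the remaining ones have total length at least $Z^3$, and we must bound a norm at relative scale $1/J$, where $J=Z^{2-\kappa}$. The values of $Z,\kappa,d$ change from stage to stage. We stop when $A_1\ge Z$ or $Z\le N^{\beta/200}$. Otherwise we write $f=x*y$, with $\mu_D$ in $y$, by one of two rules.
\begin{itemize}
\item If $A_2<Z^{1/2}$, put $E_{A_2},E_{A_3},\dots$ into $x$ until its length reaches $Z$. This length is then less than $Z^{3/2}$.
\item If $A_2\ge Z^{1/2}$, collect $E_{A_1},E_{A_3},E_{A_4},\dots$ until the length reaches $Z$. It is then less than $Z^2$, so the other factors $E_A$ also have total length at least $Z$. Let $x$ be the shorter of the two groups.
\end{itemize}
In both cases $x$ has length at least $Z$, and the factors $E_A$ of $y$ have total length at least $Z^{3/2}$. Lemma \ref{lines}(b), with $q=1$, takes us to the next stage, with $(f,Z,\kappa)$ replaced by $(y,Z^{1/2},\kappa/2)$. The first rule keeps the longest factor. After the second rule we have $A_1\ge Z$, and we stop.

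The number of stages is bounded in terms of $\beta$, and at the end $Z\ge N^{\beta/400}$. So the final $d$ and $1/\kappa$ are bounded independently of $\beta'$.

Suppose that we end with $A_1\ge Z$. Take $y=E_{A_1}$, and let $x$ be the rest. If $x$ has length at least $Z$, use Lemma \ref{lines}(b). Otherwise $A_1\gg Z^2$, and we use Lemma \ref{lines}(a). Either way we reach a norm $\|E_{A_1}\|_{[K]^{d'}}$ with $Z^{\kappa/4}\le K\le A_1Z^{-1/2}$. It is negligible by Lemma \ref{typeI}, if $\beta'$ is small.

Otherwise $A_1<Z\le N^{\beta/200}$, and only the first rule was used. Then $A_1$ has its original value, so $D\ge N^{\beta/3}$ and $J\le D^{3/100}$. Lemma \ref{lines}(a) leads to $\|\mu_D\|_{[D/J]^{d'}}$. By (B1) and (B2), this is controlled by the Gowers norms of $\mu$ on intervals of length $\asymp D/J$ in $(D,2D]$. These are negligible by Lemma \ref{base}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

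We return to the notation of Section 4.

\subsection{Initial steps}\label{init}
This subsection applies to Theorem \ref{thmB} as well. By Proposition \ref{struct}, \eqref{control} and (B2),
\[
\frac1N\Big|\sum_n\mu(n)a(n)\Big|\ll q\,\|\mu1_{[1,N]}\|_{[2H]^d}+N^{-\kappa_0/2}.
\]
The norm is negligible by Proposition \ref{unif}. So the left side is negligible unless $q\ge\exp(\cL^\sigma)$ for a certain $\sigma>0$. From now on we assume that $1/q$ is negligible.

\begin{lemma}\label{transfer}
Let $\rho$ be the radius of the Bohr sets in Proposition \ref{struct}, and fix $0<\kappa\le c/8$. Suppose that $q^\kappa\le M\le\rho HN^{-\kappa}$, and let $y$ be tame of length $L$, with $H\le ML\ll N$. When $\theta=1/3$, suppose also that $|y|\le1$ and $L\ge N^{1-c/2}$. Then, for some $d'=d'(\varepsilon,\kappa)$,
\[
\E_{m\asymp M}\frac1L\Big|\sum_ny(n)a(mn)\Big|\preceq\|y\|_{[HN^{-\kappa}/M]^{d'}}+\frac1q .
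\]
\end{lemma}

\begin{proof}
Take $R\asymp H/M$ with $mR\le H$ for all our $m$. For each Bohr set $B(b,\rho)$, the set $B_m$ of Lemma \ref{bohr} satisfies $mB_m\subset B(b,\rho)$. So \eqref{control} applies with these sets. We have $\rho R\gg N^\kappa$, $\rho q\ge q^{2c}$ and $q/(M_0R)\ll1/W+1/R$. Hence the second term in Lemma \ref{bohr} is $O(q^{-\kappa/2})$. Also $\int|\widehat B_m|^2\ll1/(\rho R)\le q/R$. Therefore
\[
\int_\T\big(\E_m|\widehat B_m|^2\big)^\ell\ll\frac1R+q^{-\kappa(\ell-1)/2}\frac qR\ll\frac1R
\]
when $\ell\ge1+2/\kappa$. Now apply Lemma \ref{concat}.
\end{proof}

\subsection{Extracting small primes}
Let $z_1=\exp((\log\cL)^2)$ and $z_2=N^{1/(\log\cL)^2}$. By the upper bound sieve, the number of squarefree $n\le N$ with fewer than $d$ prime factors in $[z_1,z_2]$ is
\begin{equation}\label{sieve}
\ll N(\log\cL)^{d-1}\frac{\log z_1}{\log z_2}=N\frac{(\log\cL)^{d+3}}{\cL}.
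\end{equation}
Write each other squarefree $n$ as $p_1\cdots p_dn'$, where $p_1<\dots<p_d$ are its smallest prime factors in this range. The restriction of $\mu$ to integers free of primes in $[z_1,p_d]$ is the convolution of $\mu$ with the indicator of the integers $m'$ composed of such primes. So these $n$ contribute
\begin{equation}\label{good}
(-1)^d\sum_{p_1<\dots<p_d}\ \sum_{m'}\ \sum_n\mu(n)a(mn),\qquad m=p_1\cdots p_dm'.
\end{equation}
We show that \eqref{good} is $O_A(N\cL^{-A})$ for every $A$. The multiplicity of $m$ is bounded by a power of the divisor function. Since $m$ has no prime factor above $z_2$, Rankin's trick disposes of the terms with $m>N^{c/8}$.

Next take a dyadic range $m\asymp M$, with $q^{c/8}\le M\le N^{c/8}$. Remove the multiplicity by Cauchy--Schwarz. Apply Lemma \ref{transfer} with $y=\mu1_{[1,N/M]}$ and $\kappa=c/16$; this is allowed since $\rho H\ge W\ge N^{c/4}$. The resulting scale is at least $N^{1/3+c/16}$. By Proposition \ref{unif}, these terms contribute $N$ times a negligible quantity.

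\subsection{The terms with $m\le q^{c/8}$}
Here there may be too few $m$ for Lemma \ref{concat}. Instead, we use a different prime in each direction of the box norm. Fix $m'$ and dyadic ranges $p_i\asymp M_i$. Put $L=N/(m'M_1\cdots M_d)$, $y=\mu1_{[1,L]}$, $R=Hq^{-c/8}$ and
\[
B_p=\{v\in[R]:\|pv\nu/q\|\le\rho q^{-c/8}\}.
\]
Then $mB_{p_i}\subset B(\nu,\rho)$ for each $i$. By \eqref{control}, the inner sum in \eqref{good}, divided by $L$, is $O(\|y\|_{B_{p_1},\dots,B_{p_d}})$ plus a negligible quantity. By positivity, we may now let the $p_i$ vary independently over their dyadic ranges.

Note that $q\le R$. Apply Lemma \ref{bohr} for primes, together with (B3) and \eqref{shrink}, in each direction in turn. We get
\[
\E_{p_1,\dots,p_d}\|y\|_{B_{p_1},\dots,B_{p_d}}^{2^d}\ll\|y\|_{[RN^{-c/16}]^d}^{2^d}+\cL^{O(1)}\big(z_1^{-1}+q^{-c/8}\big).
\]
This is $O_A(\cL^{-A})$ by Proposition \ref{unif}. The sum of $LM_1\cdots M_d$ over $m'$ and the dyadic ranges is $O(N\cL^{O(1)})$. This proves our claim about \eqref{good}.

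Finally, let $F$ be Lipschitz. Approximate it within $O(1/\cL)$ by a bounded function of $C^{r'}$ norm $\cL^{O(1)}$. The terms counted in \eqref{sieve} involve only the supremum norm, and the loss in \eqref{good} is absorbed by $\cL^{-A}$. Removing $\varpi$ costs $O(N^{1-c/8})$. Theorem \ref{thmA} follows, with $C=d+3$. \qed

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}}

\subsection{Proof of Theorem \ref{thmB}}
Now $H=(Nq)^{1/2}N^{c/4}$ and $\rho=q^{-2/3}$, so $\rho H\ge N^{1/3+c/4}$. Take $\beta=\min(c,\kappa_0)/100$, and choose $\beta'$ last. None of the degrees $d'$ below depends on $\beta'$. By \S\ref{dec}, it suffices to show that $X^{-1}\sum f(n)a(n)$ is negligible for each block $f$ of length $X\ge N^{1-\beta/3}$.

\emph{Case} (i): $A_1\ge N^{1/2-2\beta}$. Write $f=x*E_{A_1}$. Every $m$ in the support of $x$ is at most $N^{1/2+\kappa_0}$. Proposition \ref{struct}(c) and \eqref{control} bound $A_1^{-1}|\sum_nE_{A_1}(n)a(mn)|$ by a constant times $\|E_{A_1}\|_{(r[N^{\kappa_0}])^d}$, plus a negligible quantity. Here $rN^{\kappa_0}\ll A_1N^{\beta-c/4}$. So Lemma \ref{typeI} applies, uniformly in $m$.

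\smallskip
Assume from now on that $A_1<N^{1/2-2\beta}$. Then $A_3\cdots A_l\ge N^{2\beta}$. Put $E_{A_l},E_{A_{l-1}},\dots$ into $x$ until its length $M$ reaches $N^\beta$, and write $f=x*y$. Since $A_i\ll N^{1/i}$, we have $M\ll N^{1/3+\beta}$. If $E_{A_3}$ was not used, then $M\ll N^{1/4+\beta}$. The function $y$ is a block of length at least $N^{1/2}$.

\emph{Case} (ii): $E_{A_3}$ was not used, or $q\ge N^{1/9}$. In either situation $M^{2/3}\le N^{1/6+\beta}q^{1/2}$, which means that
\[
HN^{-\beta}/M\ge(N/M)^{1/3}N^{c/4-2\beta}.
\]
Remove $x$ by Cauchy--Schwarz, and apply Lemma \ref{transfer} with $\kappa=\beta$. The resulting norm of $y$ is negligible, by Proposition \ref{unif} with $\kappa=c/8$.

\emph{Case} (iii): $E_{A_3}$ was used and $q<N^{1/9}$. Then $A_4\cdots A_l<N^\beta$, so $A_1\ge N^{1/3-\beta}$. Also $X/A_1\ge N^{1/2}$. By Proposition \ref{struct}(b) and \eqref{control}, it suffices to bound $\|f\|_{(q[W])^d}$. Put $J=X/H$, so that $N^{1/3}\le J\le N^{1/2-c/4}q^{-1/2}$. Then
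\[
qJ^{1/2}\le q^{3/4}N^{1/4-c/8}\le N^{1/3-c/8},\qquad q^2J^{3/2}\le q^{5/4}N^{3/4}\le N^{8/9}.
\]
So Lemma \ref{lines}(b) applies, with $y=E_{A_1}$ and $\kappa=c/20$. It gives the bound $\|E_{A_1}\|_{(q[N^{c/20}])^{d'}}$, which is negligible by Lemma \ref{typeI}.

\smallskip
This proves \eqref{main} when $\|F\|_{C^{r'}}\le1$. For Lipschitz $F$, smooth it at scale $\exp(-\cL^{\sigma/2})$ and replace $\sigma$ by $\sigma/2$. \qed

\subsection{Proof of Theorem \ref{thmC}}
The cocycle entered the preceding proof only through Proposition \ref{struct}(b) and (c). We verify these with $c=10^{-3}$.

Form $T_v$ and $T$ as in \S\ref{iter}, using Taylor polynomials of $\log g$. Embed $G$ in a unitriangular matrix group. The entries of a product are then iterated sums of bounded depth, so $T_v$ and $T$ are polynomial of bounded degree.

Each Taylor replacement has error $O(\rho^r)$. Conjugation by a product of $O(V)$ bounded elements has norm $O(V^{s-1})$ on the Lie algebra. In \eqref{three}, and in the proof of (c), the lengths $V$ decrease from left to right. Moving all errors to the right, we see that a factor with parameters $V,\rho$ contributes a total error $O(V^s\rho^r)$.

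The pairs $(V,\rho)$ that occur are $(H,WN^{c-1})$, $(q,q^{-2/3})$ and $(V_i,V_i^{3c-1})$. In each case $\rho\le V^{-2/3}$. Since $r>3s/2$, the error is a negative power of $V$. Lemma \ref{cube} now gives (b) and (c). In (b) the sets $B(\nu,q^{-2/3})$ alone suffice, and Lemma \ref{transfer} applies to them unchanged. \qed

\section{A technical lemma}

\begin{lemma}\label{base}
For each $d$ there is $\sigma>0$ such that, for $X^{19/20}\le H\le X$, the normalized Gowers norm satisfies $\|\mu\|_{U^d(X,X+H]}\ll\exp(-(\log X)^\sigma)$.
\end{lemma}

Ter\"av\"ainen \cite{Ter} proved a quantitative bound of this kind for the von Mangoldt function, and remarked that his method should extend to $\mu$. We therefore claim no novelty for the lemma. The proof adapts the argument of \cite{MSTT}. We use the terminology of \cite{LSS}, and the following results.

\begin{itemize}
\item[(I)] \cite[Theorem 1.2]{LSS}. A $1$-bounded function with $U^d$ norm at least $\delta$ on an interval correlates with a nilsequence of degree $d-1$ and dimension $\log(2/\delta)^{O(1)}$. The complexity, the Lipschitz norm and the inverse of the correlation are at most $\exp(\log(2/\delta)^{O(1)})$.
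\item[(II)] Leng's theorem \cite{Leng}, \cite[Theorem 5.4]{LSS}. Let $\cG/\Lambda$ be a filtered nilmanifold of bounded degree, step $s$, dimension $n$ and complexity at most $Q$. Let $F$ have Lipschitz norm at most $Q$, and a vertical frequency $\xi$ of height at most $Q$ on the $s$th term of the lower central series. Let $\mathbf g$ be a polynomial sequence in boundedly many variables, and put $Q'=Q^{O(n^{O(1)})}$. Suppose that $F(\mathbf g\Lambda)$ has mean at least $1/Q$ in modulus on a cube of side $K\ge Q'$. Then there are at most $n$ horizontal characters $\chi_i$, of height at most $Q'$, with $\|\chi_i\circ\mathbf g\|_{C^\infty[K]}\le Q'$, such that $\xi$ annihilates all $s$-fold commutators of elements of $\bigcap\ker\chi_i$.
\item[(III)] \cite[Theorem 4.2(i),(iii)]{MSTT}, in our ranges. Let $P$ be a real polynomial of bounded degree, and let $\log X\le Q\le X^{o(1)}$. Take a type I sum with $m\le X^{1/2}$, or a type II sum with both variables $\gg X^{1/4}$, having divisor-bounded coefficients. If it has correlation at least $1/Q$ with $e(P)$ on $(X,X+H]$, then there are $q\le Q^{O(1)}$ and $|\tau|\le X^{O(1)}$ such that $e(P(n))n^{-i\tau}$ has total variation $Q^{O(1)}$ on each residue class modulo $q$ in this interval.
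\item[(IV)] No Dirichlet $L$-function vanishes in $\Re s>7/8$ \cite{OAI}; see also \cite[Corollary 14.1]{Liu}. By Perron's formula, $\sum\mu(n)n^{i\tau}\ll X^{9/10}$ over any progression in $[1,2X]$ of modulus $X^{o(1)}$, when $|\tau|\le X^{O(1)}$.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{base}]
Let $I=(X,X+H]$ and $\delta=\exp(-(\log X)^\sigma)$. The letter $Q$ denotes varying quantities of size at most $\exp(\log(1/\delta)^{O(1)})$. All dimensions are $\log(1/\delta)^{O(1)}$. We take $\sigma$ so small that every $Q$ is $X^{o(1)}$. By (I), it suffices to rule out
\begin{equation}\label{corr}
\Big|\sum_{n\in I}\mu(n)F(\mathbf g(n)\Lambda)\Big|\ge H/Q
\end{equation}
for nilsequences of complexity and Lipschitz norm at most $Q$. We induct on the step $s$. By Fourier expansion, we may assume that $F$ has a vertical frequency $\xi$ as in (II). By Vaughan's identity, \eqref{corr} holds with $\mu$ replaced by a type I or type II sum as in (III), with dyadic ranges. If $s=1$, the nilsequence is a multiple of a polynomial phase. Then (III), (IV) and partial summation contradict \eqref{corr}. So let $s\ge2$.

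We need a remark on a real polynomial $P$ of bounded degree $j$. Suppose that $K\ge X^{1/10}$ and $H/Q\le KL\ll H$. Suppose that, for $L/Q$ integers $l\asymp L$, there is $k_l=X+O(H)$ with $\|P(k_l+l\,\cdot)\|_{C^\infty[K]}\le Q$. Then
\begin{equation}\label{smooth}
\|qP\|_{C^\infty(I)}\le Q\quad\text{for some }1\le q\le Q .
\end{equation}
Indeed, the leading coefficient $\gamma$ satisfies $\|j!\gamma l^j\|\le QK^{-j}$ for these $l$. The Waring-type recurrence argument of \cite[Section 3]{GT2} gives $\|q\gamma\|\le QH^{-j}$ for some $q\le Q$. The polynomial $qP(n)-q\gamma(n-\lfloor X\rfloor)^j$ then satisfies the same hypothesis and has smaller degree, so we can iterate.

We claim that there are $O(\dim\cG)$ horizontal characters $\chi$, of height at most $Q$ and with $\|\chi\circ\mathbf g\|_{C^\infty(I)}\le Q$, such that $\xi$ annihilates the $s$-fold commutators of their joint kernel $\cG'$.

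In the type I case, $F(\mathbf g(mn)\Lambda)$ has mean at least $1/Q$ in modulus over $n\in I/m$, for $M/Q$ values $m\asymp M$. Apply (II), and use the pigeonhole principle to make the characters independent of $m$. The claim follows from \eqref{smooth}.

In the type II case, let $m\asymp M$ and $n\asymp L$ with $M\le L$. We may truncate the coefficients and assume that they are $1$-bounded. Put $K=\lfloor H/(LQ_1)\rfloor$, where $Q_1$ is a sufficiently large quantity of type $Q$. Average over the boxes
\[
m=m_0+u,\qquad n=n_0+tv\qquad(1\le u,v\le K),
\]
with $t\asymp L/M$. On such a box $mn$ varies by $O(H/Q_1)$. So, for a proportion $1/Q$ of the triples $(m_0,n_0,t)$ with $m_0n_0\in I$, the mean over the box is at least $1/Q$ in modulus. Two applications of Cauchy--Schwarz remove the coefficients. We may then apply (II) on $\cG^4$, with frequency $(\xi,-\xi,-\xi,\xi)$, to
\[
\big(\mathbf g(mn),\ \mathbf g(mn'),\ \mathbf g(m'n),\ \mathbf g(m'n')\big),
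\]
viewed as a sequence in $(u,u',v,v')$. We get characters $(\chi_{i1},\dots,\chi_{i4})$, which we may assume to be independent of the triple.

Restricting to the $u$-axis and to the $v$-axis, we find that
\[
(\chi_{i1}+\chi_{i2})\circ\mathbf g(m_0n_0+n_0u)\quad\text{and}\quad(\chi_{i1}+\chi_{i3})\circ\mathbf g(m_0n_0+m_0tv)
\]
have $C^\infty[K]$ norm at most $Q$. Both $n_0$ and $m_0t$ take at least $L/Q$ values; for the latter, use the second moment of the divisor function. So \eqref{smooth} applies to all the characters $\chi_{i1}+\chi_{i2}$ and $\chi_{i1}+\chi_{i3}$.

Let $w_1,\dots,w_s$ lie in their joint kernel. Then $(w_1,w_1,1,1)$ and $(w_j,1,w_j,1)$, for $2\le j\le s$, lie in the joint kernel in $\cG^4$. Their iterated commutator is $([w_1,\dots,w_s],1,1,1)$. Hence $\xi([w_1,\dots,w_s])=0$, and the claim is proved.

By the factorization lemma for such characters \cite[Appendix B]{LSS}, $\mathbf g$ is the product of a $Q$-smooth sequence, a polynomial sequence in $\cG'$, and a $Q$-rational sequence of period at most $Q$ modulo $\Lambda$. Pass to a subprogression of $I$ of density $1/Q$ on which the correlation persists and the outer factors can be frozen. There we have a nilsequence on a rational conjugate of $\cG'$. By the claim, it descends to a quotient of step at most $s-1$ and complexity at most $Q$. Finally, expand the indicator of the subprogression in additive characters, which adds a circle to the nilmanifold. We obtain \eqref{corr} with step at most $s-1$, contrary to the induction hypothesis.
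\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} V. Bergelson, Weakly mixing PET, Ergodic Theory Dynam. Systems 7 (1987).
\bibitem{Fav} A. de Faveri, M\"obius disjointness for $C^{1+\varepsilon}$ skew products, arXiv:2002.01076.
\bibitem{GS} B. Green, M. Sawhney, Primes of the form $p^2+nq^2$, arXiv:2410.04189.
\bibitem{GT1} B. Green, T. Tao, Linear equations in primes, Ann. of Math. 171 (2010).
\bibitem{GT2} B. Green, T. Tao, The M\"obius function is strongly orthogonal to nilsequences, Ann. of Math. 175 (2012).
\bibitem{HLM} S. He, Q. Liu, J. Ma, M\"obius disjointness conjecture for Furstenberg's flow on $\T^\omega$ in short intervals, arXiv:2604.16840.
\bibitem{HW} He and Wang, work of 2023 on the flow \eqref{S} with $\varphi=\eta$, as described in \cite[Section 1]{LM}.
\bibitem{HLW} W. Huang, J. Liu, K. Wang, M\"obius disjointness for skew products on a circle and a nilmanifold, arXiv:1907.01735.
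\bibitem{HWY} W. Huang, Z. Wang, X. Ye, Measure complexity and M\"obius disjointness, Adv. Math. 347 (2019).
\bibitem{KLR} A. Kanigowski, M. Lema\'nczyk, M. Radziwi\l\l, Rigidity in dynamics and M\"obius disjointness, arXiv:1905.13256.
\bibitem{KLR2} A. Kanigowski, M. Lema\'nczyk, M. Radziwi\l\l, Prime number theorem for analytic skew products, Ann. of Math. 199 (2024).
\bibitem{KKL} N. Kravitz, B. Kuca, J. Leng, Quantitative concatenation for polynomial box norms, arXiv:2407.08636.
\bibitem{LM} Y.-K. Lau, J. Ma, M\"obius Disjointness Conjecture for a skew product on a circle and the Heisenberg nilmanifold, arXiv preprint, February 2026.
\bibitem{Leng} J. Leng, Efficient equidistribution of nilsequences, arXiv:2312.10772.
\bibitem{LSS} J. Leng, A. Sah, M. Sawhney, Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm, arXiv:2402.17995.
\bibitem{Liu} B. Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.
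\bibitem{LS} J. Liu, P. Sarnak, The M\"obius function and distal flows, Duke Math. J. 164 (2015).
\bibitem{LS2} J. Liu, P. Sarnak, The M\"obius disjointness conjecture for distal flows, Proceedings of the Sixth International Congress of Chinese Mathematicians, 2017.
\bibitem{MW} J. Ma, R. Wu, M\"obius disjointness conjecture on the product of a circle and the Heisenberg nilmanifold, arXiv:2205.04244.
\bibitem{MRSTT} K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao, J. Ter\"av\"ainen, Higher uniformity of arithmetic functions in short intervals II. Almost all intervals, arXiv:2411.05770.
\bibitem{MSTT} K. Matom\"aki, X. Shao, T. Tao, J. Ter\"av\"ainen, Higher uniformity of arithmetic functions in short intervals I. All intervals, arXiv:2204.03754.
\bibitem{OAI} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, September 2026, github.com/openai/math.
\bibitem{Sar} P. Sarnak, Three lectures on the M\"obius function, randomness and dynamics, IAS lecture notes.
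\bibitem{TZ} T. Tao, T. Ziegler, Concatenation theorems for anti-Gowers-uniform functions and Host--Kra characteristic factors, arXiv:1603.07815.
\bibitem{Ter} J. Ter\"av\"ainen, Quantitative Gowers uniformity of the primes in intervals of length $X^{5/8+\varepsilon}$, arXiv:2610.03707.
\bibitem{Wang} Z. Wang, M\"obius disjointness for analytic skew products, Invent. Math. 209 (2017).
\end{thebibliography}
\end{document}
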